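\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\im}{Im}

\title[A short construction of pseudoautomorphisms]
{A short construction of pseudoautomorphisms with an invariant cuspidal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A nonlinear birational map of projective space contracts hypersurfaces, and only for very special maps can this be cured by blowing up points. When it can, the lifted map $F_X:X\dashrightarrow X$ is a \emph{pseudoautomorphism}: an isomorphism between two open sets whose complements have codimension at least two. The examples that matter in dynamics are those whose \emph{dynamical degree}, the spectral radius of $F_X^*$ on $\pic(X)$, exceeds one. Bedford, Diller and Kim \cite{BDK} found explicit formulas for such examples in every dimension. The purpose of this paper is to give a short and elementary proof of their theorem (see Theorems \ref{T:main} and \ref{T:degree}) and of its counterpart for products of projective spaces (Theorem \ref{T:multi}).

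The two-dimensional examples came first. Bedford and Kim \cite{BK06,BK09} found them within a family of quadratic plane maps. McMullen \cite{McM07} obtained them from eigenvectors of Coxeter elements, which he interpreted as configurations of points on a cuspidal cubic. Diller \cite{Dil} began instead with the quadratic maps that preserve a cubic, and then solved the orbit equations on that curve.

Perroni and Zhang \cite{PZ} carried McMullen's method to $\cp^k$ and its powers. Their existence proof uses Riemann--Roch, an action of the Weyl group on marked curves, and McMullen's theorem that a leading eigenvector of a Coxeter element is orthogonal to no root.

The paper \cite{BDK} follows Diller's method and reaches a more precise result. Let $J$ be the standard Cremona involution of $\cp^k$, and let $\delta$ be a root of
\[
\chi(z)=(z^{n+k}-1)(z^2-1)-z(z^{k+1}-1)(z^{n-1}-1)
\]
that is not a root of unity. Theorems 4.5 and 4.7 of \cite{BDK} give a matrix $L$, with entries rational in $\delta$, such that $L\circ J$ preserves a cuspidal curve of degree $k+1$, has multiplier $\delta$ on it, and moves its exceptional hyperplanes in a prescribed pattern. These properties determine the map up to linear conjugacy, and blowing up $k+n$ points makes it a pseudoautomorphism. The proof there passes through a classification of cuspidal curves, their group law, intersection counts for the image of the curve, the Salem property of Coxeter polynomials, and two linear systems of Vandermonde type.

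Our approach is to leave $J$ in standard position and to write the curve as
\[
t\mapsto\Big[\frac{t-a_0-c}{t-a_0}:\dots:\frac{t-a_k-c}{t-a_k}\Big].
\]
Then $J$ only exchanges numerators with denominators. The geometry of the curve reduces to a change of basis in a space of polynomials (\S\ref{S:curve} and \S\ref{S:maps}), and the lift of $J$ exchanges the two rows of a matrix (\S\ref{S:lift}). In \S\ref{S:formula} the orbit conditions become one linear system, and $L$ is read off from a single point of the curve. The same system gives the dynamical degree in \S\ref{S:coxeter}. In \S\ref{S:multi} we add more rows and obtain formulas on $(\cp^k)^m$ for every $m$; the case $m=2$ is sketched in \cite{BDK}. Apart from basic facts about blowups, the only result we quote is Kronecker's theorem on roots of unity.

The parametrization comes from work on discrete Painlev\'e equations. It is the rational case of the one introduced by Kajiwara, Masuda, Noumi, Ohta and Yamada \cite[\S4]{KMNOY}. For smooth elliptic curves, Eguchi and Takenawa \cite[\S3, \S5.2]{ET} prove an analogue of Lemma \ref{L:basis} and compute the effect of each simple reflection, including $J$, on this parametrization. What we add is the resulting direct proof of the theorem of \cite{BDK}. Along the way we repair one step of the original argument (Remark \ref{R:gap}) and correct one constant (Remark \ref{R:misprint}).

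\section{From one parametrization...}\label{S:curve}

Fix $k\ge2$. Let $\ve_0,\dots,\ve_k\in\cp^k$ be the coordinate points and let $\one=[1:\dots:1]$. The \emph{torus} is the set of points with no vanishing coordinate. The \emph{elliptic normal curve} $C$ is the image of the injective map
\[
\gamma:\cp^1\to\cp^k,\qquad \gamma(t)=[1:t:\dots:t^{k-1}:t^{k+1}].
\]
Its only singular point is the cusp $\gamma(\infty)$.

For $a=(a_0,\dots,a_k)\in\C^{k+1}$ with distinct entries and $c\in\C^*$, put
\[
\phi_{a,c}(t)=\Big[\frac{t-a_0-c}{t-a_0}:\dots:\frac{t-a_k-c}{t-a_k}\Big].
\]
We call $c+\sum a_j$ the \emph{weight} of $\phi_{a,c}$. Clearly $\phi_{a,c}(a_j)=\ve_j$ and $\phi_{a,c}(\infty)=\one$. An affine change of parameter, applied to each entry of $a$, gives
\begin{equation}\label{E:affine}
\phi_{a,c}(t)=\phi_{\mu a+\nu,\,\mu c}(\mu t+\nu).
\end{equation}

\begin{lem}\label{L:basis}
\leavevmode
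\begin{itemize}
\item[(i)] There is $L\in\aut(\cp^k)$ with $L\circ\phi_{a',c'}=\phi_{a,c}$ if and only if the two weights agree, and then $L$ is unique.
\item[(ii)] If $\phi_{a,c}$ has weight zero, then $\gamma=T\circ\phi_{a,c}$ for a unique $T\in\aut(\cp^k)$.
\item[(iii)] If $\sum a_j=0$, then the points $\gamma(a_j)$ lie in a hyperplane.
\end{itemize}
\end{lem}

\begin{proof}
Let $V_\omega$ be the span of $1,t,\dots,t^{k-1}$ and $t^{k+1}-\omega t^k$. A monic polynomial of degree $k+1$ lies in $V_\omega$ exactly when its roots sum to $\omega$. After clearing denominators, the components of $\phi_{a,c}$ are
\[
(t-a_j-c)\prod_{i\ne j}(t-a_i),\qquad 0\le j\le k.
\]
They have no common zero, and they lie in $V_\omega$ for $\omega$ equal to the weight. The $j$th one vanishes at every $a_i$ except $a_j$, so they form a basis of $V_\omega$. Two tuples of polynomials without common zeros define the same map only if they differ by a constant factor. This proves (i), with $L$ the change of basis. The components of $\gamma$ form a basis of $V_0$, which proves (ii). In (iii), the hyperplane is given by $\prod(t-a_j)\in V_0$.
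\end{proof}

By \eqref{E:affine} and (ii), each $\phi_{a,c}$ is an injective parametrization of a linear image of $C$, with the cusp at $\one$.

\section{...to maps that fix the curve...}\label{S:maps}

The involution $J[x_0:\dots:x_k]=[1/x_0:\dots:1/x_k]$ satisfies
\begin{equation}\label{E:flip}
J\circ\phi_{a,c}=\phi_{a+c,\,-c}.
\end{equation}

\begin{thm}\label{T:fix}
Let $\phi=\phi_{a,c}$, $\delta\in\C^*$ and $\tau\in\C$, and put $b_j=\delta(a_j+c)+\tau$. There is $L\in\aut(\cp^k)$ with $L\circ J\circ\phi(t)=\phi(\delta t+\tau)$ if and only if
\begin{equation}\label{E:weight}
\sum_{j=0}^k(b_j-a_j)=(1+\delta)c.
\end{equation}
In that case $L$ is unique, $L(\ve_j)=\phi(b_j)$, and $L(\one)=\one$.
\end{thm}

\begin{proof}
By \eqref{E:flip} and \eqref{E:affine}, $J\circ\phi(t)=\phi_{b,-\delta c}(\delta t+\tau)$. So the requirement is $L\circ\phi_{b,-\delta c}=\phi_{a,c}$. Apply Lemma \ref{L:basis}(i), and evaluate at $b_j$ and at $\infty$.
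\end{proof}

We now translate this into the language of \cite{BDK}. A \emph{basic Cremona map} has the form $F=S\circ J\circ T^{-1}$ with $S,T\in\aut(\cp^k)$. We write $I(F)$ for its indeterminacy set. The map \emph{properly fixes} $C$ if $F(C)=C$ and each $T(\ve_j)$ is a smooth point $\gamma(a_j)$ of $C$.

Suppose that it does. The points $\gamma(a_j)$ are independent, so $c:=-\sum a_j\ne0$ by Lemma \ref{L:basis}(iii). By (ii), $T^{-1}\circ\gamma=\Lambda\circ\phi_{a,c}$ for a linear map $\Lambda$, which fixes each $\ve_j$ and is therefore diagonal. Since $J\circ\Lambda^{-1}=\Lambda\circ J$, replacing $(S,T)$ by $(S\Lambda^{-1},T\Lambda)$ changes neither $F$ nor the points $S(\ve_j)$, $T(\ve_j)$. So we may always assume that
\begin{equation}\label{E:normal}
\gamma=T\circ\phi_{a,c},\qquad T^{-1}\circ F\circ T=L\circ J,\qquad L=T^{-1}S.
\end{equation}
In particular $F$ is biholomorphic near the cusp, and so must fix it. The birational map that $F$ induces on the parameter line is thus affine: $F(\gamma(t))=\gamma(\delta t+\tau)$. The number $\delta$ is the \emph{multiplier} of $F$. We recover \cite[Theorem 2.6]{BDK} at once.

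\begin{cor}\label{C:fix}
Let $\delta\in\C^*$, and let $a_0,\dots,a_k$ be distinct numbers with nonzero sum. Exactly one basic Cremona map properly fixes $C$ with multiplier $\delta$ and has $T(\ve_j)=\gamma(a_j)$ for all $j$. For this map,
\[
\tau=\frac{k-1}{k+1}\,\delta\sum a_j,\qquad
S(\ve_j)=\gamma\Big(\delta a_j-\frac{2\tau}{k-1}\Big).
\]
\end{cor}

\begin{proof}
For $c=-\sum a_j$, condition \eqref{E:weight} reads $(k+1)\tau=-(k-1)\delta c$. It gives $b_j=\delta a_j-2\tau/(k-1)$. Now use Theorem \ref{T:fix} and \eqref{E:normal}.
\end{proof}

\section{...to their lifts...}\label{S:lift}

Let $Y$ be the blowup of $\cp^k$ at $\ve_0,\dots,\ve_k$. Let $E_j$ be the divisor over $\ve_j$, and let $D_j$ be the strict transform of $\{x_j=0\}$. It is classical that $J$ lifts to a pseudoautomorphism of $Y$ \cite[Chapter VI]{DO}. We give a proof in toric homogeneous coordinates (compare \cite{Cox}), because it also controls the curve.

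\begin{lem}\label{L:rows}
The map $J$ lifts to an automorphism of $\Omega=Y\setminus\bigcup_{i\ne j}(D_i\cap D_j)$ that exchanges $D_j$ with $E_j$. The strict transform of each curve $\phi_{a,c}(\cp^1)$ lies in $\Omega$.
\end{lem}

\begin{proof}
Consider the $2\times(k+1)$ matrices with at most one zero in each row and each column, up to rescaling of rows and columns. Let the matrix with rows $u,v$ represent $[u_0/v_0:\dots:u_k/v_k]$.

Where $v$ has no zero, scale it to $(1,\dots,1)$. This gives the points $[u]\in\cp^k$ with at most one vanishing coordinate. Where $u_0,v_1,\dots,v_k$ are nonzero, scale these entries to $1$. The point represented is then $[1:v_0u_1:\dots:v_0u_k]$, and the remaining freedom is
\[
(v_0;u_1,\dots,u_k)\sim(v_0/\mu;\mu u_1,\dots,\mu u_k).
\]
These are the usual coordinates on the blowup at $\ve_0$, with $E_0=\{v_0=0\}$. The other columns are treated alike. Together these charts identify the set of classes with $\Omega$, in such a way that $D_j=\{u_j=0\}$ and $E_j=\{v_j=0\}$.

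Now $J$ exchanges the two rows. The curve is given by $u_j=t-a_j-c$ and $v_j=t-a_j$ for $t\in\C$, and by the matrix of ones for $t=\infty$. None of these matrices has two zeros in a row or column.
\end{proof}

\begin{prop}\label{P:lift}
Let $Z$ be a finite subset of the torus, and let $X$ be the blowup of $Y$ at $Z$. Suppose that $L\in\aut(\cp^k)$ maps $\{\ve_0,\dots,\ve_k\}\cup J(Z)$ onto $\{\ve_0,\dots,\ve_k\}\cup Z$. Then $L\circ J$ lifts to a pseudoautomorphism of $X$ that is biholomorphic near the strict transform of each curve $\phi_{a,c}(\cp^1)$.
\end{prop}

\begin{proof}
Let $X'$ be the blowup of $Y$ at $J(Z)$. By Lemma \ref{L:rows}, $J$ gives an isomorphism between the parts of $X$ and $X'$ over $\Omega$, and their complements have codimension at least two. By hypothesis, $L$ gives an isomorphism $X'\to X$.
\end{proof}

\section{...to the matrix}\label{S:formula}

Fix $n\ge2$ and put $N=k+n$. (For $n=1$, all roots of $\chi$ are roots of unity.) We look for basic Cremona maps that satisfy the orbit conditions of \cite{BDK}:
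\begin{equation}\label{E:orbit}
\begin{gathered}
S(\ve_j)=T(\ve_{j+1})\quad(0\le j<k),\qquad F^{n-1}(S(\ve_k))=T(\ve_0),\\
F^i(S(\ve_k))\notin I(F)\quad(0\le i<n-1).
\end{gathered}
\end{equation}
Suppose that such a map properly fixes $C$ with multiplier $\delta\ne1$. Put it in the form \eqref{E:normal}, and use \eqref{E:affine} to translate the parameter so that $\tau=0$. Let $t_0,\dots,t_N$ be the new parameters of
\[
T(\ve_0),\dots,T(\ve_k),\ S(\ve_k),\ F(S(\ve_k)),\dots,F^{n-1}(S(\ve_k)).
\]
In Theorem \ref{T:fix} we then have $a_j=t_j$ and $b_j=t_{j+1}$. The sum in \eqref{E:weight} telescopes, and we arrive at a linear system:
\begin{equation}\label{E:system}
\begin{aligned}
t_{j+1}&=\delta(t_j+c)&&(0\le j\le k),\\
t_{j+1}&=\delta t_j&&(k<j<N),\qquad t_N=t_0,\\
t_{k+1}-t_0&=(1+\delta)c.
\end{aligned}
\end{equation}

\begin{lem}\label{L:solve}
Suppose that $\delta\in\C^*$ is not a root of unity. Then \eqref{E:system} has a nonzero solution if and only if $\chi(\delta)=0$. Up to scale the solution is unique, with
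\[
c=\frac{\delta^{k+1}-1}{\delta+1},\qquad t_j=\delta^j-p\quad(0\le j\le k+1),\qquad
p=p(\delta)=\delta\,\frac{\delta^{k+1}-1}{\delta^2-1}.
\]
\end{lem}

\begin{proof}
The first line of \eqref{E:system} says that $t_j=A\delta^j-\delta c/(\delta-1)$ for $j\le k+1$ and some constant $A$. The third line then says that $(1+\delta)c=A(\delta^{k+1}-1)$. So a nonzero solution has $A\ne0$, and we scale it to $A=1$. The second line determines the other $t_j$, subject to $\delta^{n-1}(\delta^{k+1}-p)=1-p$. This condition is
\begin{equation}\label{E:close}
\delta^{n+k}-1=p\,(\delta^{n-1}-1),
\end{equation}
which is equivalent to $\chi(\delta)=0$.
\end{proof}

To see that the $t_j$ are distinct we need one fact about $\chi$. For positive integers $d_1,d_2,d_3$, put
\[
\chi_{d_1,d_2,d_3}(z)=\Big(1-\frac1{z-1}+\sum_{i=1}^3\frac1{z^{d_i}-1}\Big)\prod_{i=1}^3(z^{d_i}-1).
\]
This is a monic integer polynomial with constant term $1$. Grouping the summand $1$ with the terms $i=2,3$ gives
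\begin{equation}\label{E:chi}
\chi_{m+1,k+1,n-1}(z)=(z^{n+k}-1)(z^{m+1}-1)-z\,\frac{z^m-1}{z-1}(z^{k+1}-1)(z^{n-1}-1).
\end{equation}
In particular $\chi=\chi_{2,k+1,n-1}$. The next lemma is known from the theory of Coxeter groups and of spectra of trees \cite{McM02,MS}. We prove it by the continued fraction argument familiar from the latter.

\begin{lem}\label{L:roots}
If $\sum1/d_i\ge1$, then all roots of $\chi_{d_1,d_2,d_3}$ are roots of unity. Otherwise there is exactly one root of modulus greater than one, and it is a real number $\lambda>1$. Any root $\delta$ that is not a root of unity is Galois conjugate both to $\lambda$ and to $1/\delta$.
\end{lem}

\begin{proof}
Suppose that $z=w^2\ne0$ is not a root of unity. Put $y=w+1/w$ and $f_d=(w^{d-1}-w^{1-d})/(w^d-w^{-d})$. Since $wy=z+1$ and $wf_d=1-(z-1)/(z^d-1)$, the number $z$ is a root exactly when
\[
f_{d_1}+f_{d_2}+f_{d_3}=y.
\]
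We have $f_1=0$ and $f_{d+1}=1/(y-f_d)$. So $f_d$ depends only on $y$, and $1/z$ is a root whenever $z$ is.

By induction $(\im f_d)(\im y)\le0$, so the displayed equation forces $y$ to be real. If $|z|>1$, it follows that $w$ is real, and we may take $w>1$ and $y>2$. By induction again, $f_d$ is continuous and nonincreasing for $y\ge2$, with value $1-1/d$ at $y=2$. Hence there is exactly one solution $y>2$ if $3-\sum1/d_i>2$, and there is none otherwise.

Kronecker's theorem \cite{Kro} states that a nonzero algebraic integer which is not a root of unity has a conjugate of modulus greater than one. Apply it to the roots $\delta$ and $1/\delta$. In both cases that conjugate can only be $\lambda$.
\end{proof}

\begin{lem}\label{L:distinct}
In the nonzero solution of Lemma \ref{L:solve}, the numbers $t_0,\dots,t_{N-1}$ are distinct.
\end{lem}

\begin{proof}
The numbers $t_0,\dots,t_{k+1}$ are distinct because $\delta$ is not a root of unity. The geometric progression $t_{k+1},\dots,t_N=t_0$ is therefore nonzero, and its terms are distinct too. Any remaining coincidence has the form $t_j=t_{N-i}$ with $1\le j\le k$ and $1\le i<n$. It implies $\delta^i(\delta^j-p)=1-p$, that is,
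\[
p(\delta)=\frac{\delta^{i+j}-1}{\delta^i-1}.
\]
By Lemma \ref{L:roots}, this equation also holds with $1/\delta$ in place of $\delta$. That substitution multiplies the left side by $\delta^{-k-1}$ and the right side by $\delta^{-j}$. As $p\ne0$, we get $\delta^{k+1-j}=1$, a contradiction.
\end{proof}

\begin{rem}\label{R:gap}
Galois conjugation is also used for this purpose in \cite{McM07} and in \cite[Corollary 4.4]{BDK}. The latter proof asserts that $z(z^{k+1}-1)(z^i-1)-(z^{i+j}-1)(z^2-1)$ is positive whenever $z>1$ and $j<k$. For $(k,i,j)=(3,1,2)$ this polynomial is $(z-1)^2(z^4-z^2-z-1)$, which is negative for $z$ slightly above $1$. Lemma \ref{L:distinct} shows that the corollary is nevertheless true.
\end{rem}

We can now prove the main theorem, which contains \cite[Theorems 4.5 and 4.7]{BDK}.

\begin{thm}\label{T:main}
Let $k,n\ge2$, and suppose that $\delta\in\C^*$ is not a root of unity. A basic Cremona map that properly fixes $C$ with multiplier $\delta$ and satisfies \eqref{E:orbit} exists if and only if $\chi(\delta)=0$. In that case the following hold.
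\begin{itemize}
\item[(a)] Every such map is linearly conjugate to $F=L\circ J$, where
\[
L=\begin{pmatrix}
0&0&\cdots&0&1\\
\beta_1&0&\cdots&0&1-\beta_1\\
0&\beta_2&\cdots&0&1-\beta_2\\
\vdots&&\ddots&&\vdots\\
0&0&\cdots&\beta_k&1-\beta_k
\end{pmatrix},\qquad
\beta_i=\frac{\delta^i-1}{\delta(\delta^{k+1}-\delta^i)}.
\]
\item[(b)] The map $F$ lifts to a pseudoautomorphism $F_X$ of the blowup $X$ of $\cp^k$ at $k+n$ distinct smooth points of the invariant curve. The lift is biholomorphic near the strict transform of that curve.
\item[(c)] Exactly one such map has, for $0\le j\le k$,
\[
T(\ve_j)=\gamma\Big(\delta^j\,\frac{k+1}{k-1}\cdot\frac{\delta^2-1}{\delta(\delta^{k+1}-1)}-\frac2{k-1}\Big).
\]
\end{itemize}
\end{thm}

\begin{proof}
Any such map gives a nonzero solution of \eqref{E:system}, so $\chi(\delta)=0$. After rescaling the parameter by \eqref{E:affine}, the solution is the one in Lemma \ref{L:solve}. By Theorem \ref{T:fix}, the map $L$ in \eqref{E:normal} is therefore determined by $\delta$.

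Conversely, let $\chi(\delta)=0$ and take that solution. Put $a=(t_0,\dots,t_k)$, $\phi=\phi_{a,c}$ and $P_j=\phi(t_j)$, so that $P_j=\ve_j$ for $j\le k$. Theorem \ref{T:fix} provides $F=L\circ J$ with
\[
F(\phi(t))=\phi(\delta t),\qquad L(\ve_j)=P_{j+1}\quad(0\le j\le k),\qquad L(\one)=\one.
\]
Let $0\le i\le k<j<N$. By Lemma \ref{L:distinct}, $t_j\ne t_i$. Also $t_j\ne t_i+c$, since otherwise $t_{j+1}=t_{i+1}$. Thus $P_j$ lies in the torus, and $F(P_j)=P_{j+1}$. This proves \eqref{E:orbit} for $(S,T)=(L,\mathrm{id})$. Proposition \ref{P:lift}, with $Z=\{P_{k+1},\dots,P_{N-1}\}$, proves (b).

Since $L(\ve_j)=\ve_{j+1}$ for $j<k$ and $L(\one)=\one$, the matrix $L$ has the shape shown in (a) for some numbers $\beta_i$. Its last column represents $\phi(t_{k+1})$. The components $\phi_i(t)=1-c/(t-t_i)$ of $\phi$ satisfy
\begin{equation}\label{E:ratio}
1-\frac{\phi_i(t)}{\phi_0(t)}=\frac{c}{t-t_0-c}\cdot\frac{t_i-t_0}{t-t_i}.
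\end{equation}
At $t=t_{k+1}$, the left side is $\beta_i$. The first factor on the right is $1/\delta$, and the second is $(\delta^i-1)/(\delta^{k+1}-\delta^i)$. This gives the formula in (a).

It remains to move the curve to $C$. The weight of $\phi$ is $c+\sum_{j=0}^k\delta^j-(k+1)p=-(k-1)p$. It becomes zero in the parameter
\[
t'=1+\frac{k+1}{k-1}\cdot\frac tp .
\]
So by Lemma \ref{L:basis}(ii) there is $T$ with $T(\phi(t))=\gamma(t')$. The map $T\circ F\circ T^{-1}$ properly fixes $C$, and setting $t=t_j$ gives the points in (c). The uniqueness in (c) is Corollary \ref{C:fix}.
\end{proof}

By Lemma \ref{L:roots}, a suitable $\delta$ exists exactly when $\frac12+\frac1{k+1}+\frac1{n-1}<1$.

\section{The dynamical degree and the Coxeter element}\label{S:coxeter}

The group $\pic(X)$ has a basis consisting of the hyperplane class $H$ and the divisors $E_j$ over $P_j$, $0\le j<N$. Put $E_N=E_0$ and $\alpha=H-E_0-\dots-E_k$. The Weyl group $W(2,k+1,n-1)$ is generated by the following simple reflections (see \cite{DO} or \cite[\S5]{BDK}). For $1\le i<N$, $\sigma_i$ exchanges $E_{i-1}$ with $E_i$ and fixes the rest of the basis. The reflection $\sigma_0$ sends $\alpha$ to $-\alpha$, sends $E_j$ to $E_j+\alpha$ for $j\le k$, and fixes $E_j$ for $k<j<N$. A \emph{Coxeter element} is a product of all the simple reflections, each taken once.

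\begin{thm}\label{T:degree}
For the map of Theorem \ref{T:main}, $F_X^*$ is the Coxeter element $\sigma_0\sigma_{N-1}\cdots\sigma_1$. The dynamical degree of $F_X$ is the root $\lambda>1$ of $\chi$.
\end{thm}

\begin{proof}
On $Y$ we have $\alpha=D_j-E_j$. So Lemma \ref{L:rows} gives $J^*E_j=E_j+\alpha$ for $j\le k$, and $J^*\alpha=-\alpha$. The map $L$ carries $\alpha$ to $H-E_1-\dots-E_{k+1}=\alpha+E_0-E_{k+1}$. The factorization in Proposition \ref{P:lift} therefore gives
\begin{equation}\label{E:pic}
\begin{aligned}
F_X^*E_{j+1}&=E_j+\alpha&&(0\le j\le k),\\
F_X^*E_{j+1}&=E_j&&(k<j<N),\\
F_X^*(\alpha+E_0-E_{k+1})&=-\alpha.
\end{aligned}
\end{equation}
The product $\sigma_{N-1}\cdots\sigma_1$ fixes $H$ and sends each $E_{j+1}$ to $E_j$, so the first assertion follows.

Let $\ell$ be a linear form on $\pic(X)\otimes\C$, with coordinates $t_j=\ell(E_j)$ and $c=\ell(\alpha)$. By \eqref{E:pic}, the equation $\ell=z\,\ell\circ F_X^*$ is the system \eqref{E:system} with $z$ in place of $\delta$. By Lemma \ref{L:solve}, the eigenvalues of $F_X^*$ are thus the reciprocals of the roots of $\chi$, apart from roots of unity. By Lemma \ref{L:roots}, the spectral radius is $\lambda$.
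\end{proof}

\section{Products of projective spaces}\label{S:multi}

Write points of $(\cp^k)^m$ as $x=(x^1,\dots,x^m)$, with superscripts as indices. Following \cite{Muk,PZ,BDK}, we now let
\[
J(x)=(x^2/x^1,\dots,x^m/x^1,\one/x^1),
\]
where division is coordinatewise. We write $\ve_j$ for $(\ve_j,\dots,\ve_j)$ and take $S,T$ in $\aut(\cp^k)^m$. The role of $C$ is played by any curve
\[
t\mapsto(\gamma(t-\nu_1),\dots,\gamma(t-\nu_m)),\qquad \nu_s\in\C.
\]
The other definitions are unchanged. We abbreviate $[d]=(\delta^d-1)/(\delta-1)$.

\begin{thm}\label{T:multi}
Let $k,n\ge2$ and $m\ge1$, and suppose that $\delta\in\C^*$ is not a root of unity. A basic Cremona map of $(\cp^k)^m$ that properly fixes one of these curves with multiplier $\delta$ and satisfies \eqref{E:orbit} exists if and only if $\chi_{m+1,k+1,n-1}(\delta)=0$. Every such map is linearly conjugate to $F=(L_1\times\dots\times L_m)\circ J$, where $L_s$ is the matrix of Theorem \ref{T:main} with each $\beta_i$ replaced by $r_s\beta_i$, and
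\[
r_s=\frac{[m+1-s]}{\delta^{m-s}[s]}.
\]
Blowing up $k+n$ distinct points of the curve lifts $F$ to a pseudoautomorphism that is biholomorphic near the curve. It acts on the Picard group as a Coxeter element of $W(m+1,k+1,n-1)$, and its dynamical degree is the root $\lambda>1$ of $\chi_{m+1,k+1,n-1}$.
\end{thm}

\begin{proof}
\emph{The curve.} Let $\Phi=(\phi_{a,c_1},\dots,\phi_{a,c_m})$ and put $c_{m+1}=0$. By \S\ref{S:curve}, $\Phi$ is a linear image of one of the curves above. Conversely, the monomial map $J$ conjugates diagonal maps to diagonal maps. So the argument for \eqref{E:normal}, applied in each factor, conjugates any map in the theorem to a map $L\circ J$ that preserves some $\Phi$. After a translation, it acts on the parameter by $t\mapsto\delta t$.

The $s$th component of $J\circ\Phi$ is $\phi_{a+c_1,\,c_{s+1}-c_1}$, or a constant if $c_{s+1}=c_1$. Put $b_j=\delta(a_j+c_1)$. As in Theorem \ref{T:fix}, a map $L$ with $L\circ J\circ\Phi(t)=\Phi(\delta t)$ exists exactly when $c_{s+1}\ne c_1$ and $\sum(b_j-a_j)=c_s+\delta(c_1-c_{s+1})$ for $1\le s\le m$. It is then unique, fixes $(\one,\dots,\one)$, and sends $\ve_j$ to $\Phi(b_j)$. Hence the first two lines of \eqref{E:system} hold with $c=c_1$, and the third becomes
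\begin{equation}\label{E:multi}
t_{k+1}-t_0=c_s+\delta(c_1-c_{s+1})\qquad(1\le s\le m).
\end{equation}

\emph{The parameters.} As before, $t_j=A\delta^j-\delta c_1/(\delta-1)$ for $j\le k+1$. Equation \eqref{E:multi} says that every $c_s-\delta c_{s+1}$ equals $\kappa:=A(\delta^{k+1}-1)-\delta c_1$. So $c_s=\kappa[m+1-s]$ and $\kappa[m+1]=A(\delta^{k+1}-1)$. Scaling to $A=1$, we get
\[
t_j=\delta^j-p\quad(0\le j\le k+1),\qquad p=p(\delta)=\frac{\delta\,[k+1]\,[m]}{[m+1]}.
\]
By \eqref{E:chi}, the remaining condition \eqref{E:close} is $\chi_{m+1,k+1,n-1}(\delta)=0$. We still have $p(1/\delta)=\delta^{-k-1}p(\delta)\ne0$, so the proof of Lemma \ref{L:distinct} applies word for word. The numbers $c_1,\dots,c_{m+1}$ are also distinct, so $L$ exists. Put $P_j=\Phi(t_j)$. As in Theorem \ref{T:main}, we have $t_j\ne t_i,\ t_i+c_1$ for $i\le k<j<N$. So the first component of such a $P_j$ lies in the torus, and \eqref{E:orbit} follows.

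\emph{The matrices.} Apply \eqref{E:ratio} with $c=c_s$ and $t=t_{k+1}$. By \eqref{E:multi}, the first factor on the right is now $c_s/(\delta(c_1-c_{s+1}))=r_s/\delta$. The second factor is unchanged.

\emph{The lift.} Let $Y$ be the blowup of $(\cp^k)^m$ at the points $\ve_j$. Use matrices with rows $u^1,\dots,u^m$ and $u^{m+1}=v$, having at most one zero in each row and column, to represent $x^s=u^s/v$. Where $v$ has no zero, scale it to $(1,\dots,1)$. Where $u^1_0,\dots,u^m_0,v_1,\dots,v_k$ are nonzero, scale them to $1$. Then $x^s=[1:v_0u^s_1:\dots:v_0u^s_k]$, and again we have the usual coordinates on the blowup at $\ve_0$. So the classes of matrices form an open set $\Omega\subset Y$. Its complement lies in the pairwise intersections of the divisors $D^s_j=\{u^s_j=0\}$, where $D^{m+1}_j=E_j$ and the others are strict transforms of coordinate hyperplanes.

The map $J$ permutes the rows cyclically. It is thus an automorphism of $\Omega$, and $J^*D^s_j=D^{s+1}_j$ with $s$ taken modulo $m+1$. The curve is $u^s_j=t-a_j-c_s$. It lies in $\Omega$ because the $a_j$ are distinct and the $c_s$ are distinct. For $k<j<N$, the point $P_j$ lies on none of the divisors $E_i$, $D^1_i$ of $Y$, so $J(P_j)$ lies on no $E_i$. The proof of Proposition \ref{P:lift} now applies.

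\emph{The Picard group.} Let $H_s$ be the hyperplane class of the $s$th factor. Put $\alpha_s=H_s-E_0-\dots-E_k$, which equals $D^s_j-E_j$ on $Y$, and put $\alpha_{m+1}=0$. Then $J^*E_j=E_j+\alpha_1$ and $J^*\alpha_s=\alpha_{s+1}-\alpha_1$. So the first two lines of \eqref{E:pic} hold with $\alpha=\alpha_1$, and the third becomes
\[
F_X^*(\alpha_s+E_0-E_{k+1})=\alpha_{s+1}-\alpha_1\qquad(1\le s\le m).
\]
With $c_s=\ell(\alpha_s)$, the eigenvector equation is again the system solved above. The dynamical degree is therefore $\lambda$.

The simple reflections of $W(m+1,k+1,n-1)$ are as follows \cite[\S2.1]{PZ}. There are $\sigma_1,\dots,\sigma_{N-1}$, and the transpositions $\rho_s$ of $H_s$ with $H_{s+1}$ for $1\le s<m$. Finally $\sigma_0$ acts as before with $\alpha=\alpha_1$, and sends $\alpha_s$ to $\alpha_s-\alpha_1$ for $1<s\le m$. Our formulas say that $F_X^*=\sigma_0\,\rho_1\cdots\rho_{m-1}\,\sigma_{N-1}\cdots\sigma_1$.
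\end{proof}

\begin{rem}\label{R:misprint}
Let $m=2$. Since $c_1\ne c_2$, an affine change of parameter gives the two components of $\Phi$ the weights $0$ and $k+1$. The curve is then a linear image of $(\gamma(t),\gamma(t-1))$, the one used in \cite{BDK}. We have $r_1=(\delta+1)/\delta$ and $r_2=1/(\delta+1)$. Multiplying $L_2$ by $r_1/r_2$ gives the matrices of \cite[Theorem 6.4]{BDK}, with the constant called $s_2$ there equal to $(\delta+1)^2/\delta$. The printed value is $(\delta^2+\delta+1)/\delta$. The normalization is the same in both papers and determines the matrices, so the printed value should be corrected.
\end{rem}

\medskip
\noindent{\bf Concluding remarks.}
Theorem \ref{T:multi} and Lemma \ref{L:roots} also reprove \cite[Theorem 1.1]{PZ}, with a formula for each of its maps. The results of \S\ref{S:curve}--\S\ref{S:lift} do not depend on the conditions \eqref{E:orbit}, and other orbit lengths lead to other linear systems. The distinctness of the points must then be checked anew, since the proof of Lemma \ref{L:distinct} uses the special form of the solution. We have not treated the reducible invariant curves discussed at the end of \cite{BDK}.

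\end{document}
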